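\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rd}{\;\leftarrow\;}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Datalog on Linear Orders without Distance Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohe and Schwandtner proved that datalog nonemptiness is EXPTIME-complete
over every linear order with at least two elements. We give a short proof.
The upper bound needs no information about distances: a derivation is finite,
so it can be built in the rationals and then copied into any infinite order.

The same argument reproves their uniform boundedness theorem, now with an
explicit tower of exponentials as the bound, and it covers orders with
constants. An example shows that no elementary bound exists.
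\end{abstract}

\maketitle

\section{Introduction}

A datalog program defines relations by recursive Horn rules. Over a fixed
finite structure it can derive only exponentially many facts, and its
evaluation is complete for exponential time \cite{DEGV,Var}. Over an infinite
structure this count is unavailable, and it may be undecidable whether a
defined relation is empty. Grohe and Schwandtner \cite{GS} showed that linear
orders, finite or infinite, are no harder than finite structures.

Our first result is a simpler proof of their main theorem
(Theorem~\ref{thm:main}): over every linear order with at least two elements,
the nonemptiness problem is EXPTIME-complete. The original upper bound
describes each stage of the evaluation by \emph{distance types}, which record
lower bounds on the distances within a tuple. It then rewrites the program in
a \emph{type-disjoint} normal form, and uses the description to show that in
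this form only the nonemptiness of the body relations matters. We need
neither the description nor the normal form.

Instead we evaluate a program of length $n$ on $\{1,\dots,n\}$, and with each
fact we also accept all facts whose arguments are ordered in the same way.
This can produce facts that are false in the order we care about. From the
rule $P(x,y)\leftarrow x<z,\,z<y$ we obtain $P(1,3)$ and then $P(1,2)$, which
fails over the integers. But every accepted fact has a derivation over $\Q$,
and that derivation, being finite, fits into every infinite order. For
nonemptiness this is enough. The proof is complete at the end of
Section~\ref{sec:upper}.

The second main theorem of \cite{GS} bounds the number of evaluation stages by
a computable function of the program, independently of the order. It is proved
there with the lemmas of Dickson and K\"onig, and no growth rate is given. We
obtain it by repeating our argument with finitely many elements held fixed,
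and the bound is a tower of exponentials of height $O(n)$
(Theorem~\ref{thm:bounded}). Grohe and Schwandtner suspected the truth to lie
nearer to their singly exponential lower bound, but
Proposition~\ref{prop:tower} shows that it is not elementary. The last
technical section treats orders with constants.

The tools are familiar ones. Evaluation by order patterns over a \emph{dense}
order is due to Kanellakis, Kuper and Revesz \cite{KKR}; see also Levy, Mumick,
Sagiv and Shmueli \cite{LMSS} and the treatment of dense orders in
\cite[Section~7]{GS}. This is the closest earlier work. For the integers,
Revesz \cite{Rev} keeps track of distances, as \cite{GS} does in general.
Preservation of datalog under homomorphisms is folklore. The simplification
consists in using it to make the dense case do the work for all infinite
orders. Our lower bound is the standard simulation of alternation by Horn rules
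(cf.\ \cite{Sha}), and the separation of small from large gaps in
Section~\ref{sec:bounded} follows an idea of Rackoff \cite{Rac}. The only
theorem used without proof is that of \cite{CKS} on alternation, and it is
needed only for hardness.

\section{Preliminaries}

\subsection{Datalog}
A \emph{program} $\Pi$ is a finite set of rules
$R(\bar x)\leftarrow\alpha_1,\dots,\alpha_\ell$. Each $\alpha_i$ is an
\emph{order atom} $x<y$ or an atom $S(\bar y)$. The relation symbols other
than $<$ are the \emph{IDBs}; one that heads no rule may be given the vacuous
rule $S(\bar y)\leftarrow S(\bar y)$. As in \cite{GS}, arity $0$ is allowed,
variables may be repeated, and a variable of the head need not occur in the
body. Throughout, $n\ge2$ is the length of $\Pi$. It bounds the number of
rules and of IDBs, all arities, and the number of variables and of atoms in a
rule.

Let $A$ be a linear order. A \emph{fact over $A$} is an expression $R(\bar a)$
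with $R$ an IDB and $\bar a$ a tuple from $A$ of the right length. An
\emph{instance} of a rule over $A$ assigns elements of $A$ to its variables so
that its order atoms hold. The head then becomes a fact, the
\emph{conclusion}, and the IDB atoms of the body become the \emph{premises}.
A \emph{derivation} is a finite tree of instances in which each node has one
child for each premise, with that premise as its conclusion. It derives the
conclusion of its root, and its \emph{height} is the number of nodes on a
longest branch.

By induction on $t$, applying all rules simultaneously $t$ times yields
exactly the facts with a derivation of height at most $t$. So the relation
$R^A_\infty$ computed by $\Pi$ consists of the tuples $\bar a$ for which
$R(\bar a)$ is derivable over $A$.

\subsection{Linear orders}
Orders are strict, and \emph{increasing} means strictly increasing. We regard
$[n]=\{1,\dots,n\}$ as a suborder of $\Q$. Two $k$-tuples $\bar a,\bar b$,
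possibly from different orders, are \emph{similar} if
$a_i<a_j\Leftrightarrow b_i<b_j$ for all $i,j$. In that case $a_i\mapsto b_i$
is a well-defined increasing map, and for a $k$-ary IDB $R$ we also call the
facts $R(\bar a)$ and $R(\bar b)$ similar.

\begin{lem}\label{lem:copy}
Let $f$ be an increasing map from the elements used in a derivation of
$R(\bar a)$ into a linear order $B$. Then $R(f(\bar a))$ has a derivation of
the same height over $B$.
\end{lem}

\begin{proof}
Apply $f$ at every node. The order atoms remain true.
\end{proof}

\subsection{Algorithmic problems}
Fix a linear order $A$. The \emph{nonemptiness problem over $A$} takes a
program $\Pi$ and an IDB $P$ and asks whether $P^A_\infty\ne\emptyset$. We make
no assumption on the cardinality of $A$ or on how it is presented.

\section{Lower Bound}

Chandra, Kozen and Stockmeyer \cite{CKS} proved that every language in EXPTIME
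is accepted by an alternating Turing machine in polynomial space. By the usual
coding we may assume that the machine has one tape of $p$ binary cells, where
$p$ is polynomial in the input length. It starts in state $q_0$ on cell $1$,
and the tape holds a padded block code $w_1\dots w_p$ of the input. Moves
leaving the tape are disallowed. A configuration is accepting if it is the
root of a finite tree of configurations in which every existential node has
one of its successors as its child and every universal node has all of them
as children. (An accepting halt is a universal configuration without
successors.)

\begin{lem}\label{lem:hard}
Over a linear order $A$ with at least two elements, the nonemptiness problem
is EXPTIME-hard.
\end{lem}

\begin{proof}
Take an IDB $C_{q,i}$ of arity $p+2$ for each state $q$ and cell $i$. For a
bit $b$ let
\[
\bar x[i,b]=(z_0,z_1,x_1,\dots,x_{i-1},z_b,x_{i+1},\dots,x_p).
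\]
Fix $q,i,b$. To each move that reads $b$ in state $q$ at cell $i$, writes $b'$
and goes to state $q'$ at cell $i'$, associate the atom
$C_{q',i'}(\bar x[i,b'])$. If $q$ is existential, write one rule with head
$C_{q,i}(\bar x[i,b])$ for each of these atoms, having that atom in its body.
If $q$ is universal, write one rule with this head and all these atoms in its
body. Put $z_0<z_1$ into every body, and add
\[
G\rd z_0<z_1,\ C_{q_0,1}(z_0,z_1,z_{w_1},\dots,z_{w_p}).
\]
This program can be written down in logarithmic space.

Given any $a_0<a_1$ in $A$, code the configuration with state $q$, head
position $i$ and tape $u_1\dots u_p$ by the fact
$C_{q,i}(a_0,a_1,a_{u_1},\dots,a_{u_p})$. An instance with this conclusion has
$b=u_i$, because $a_0\ne a_1$. It is determined by its rule, because every
variable occurs in the head. Its premises code the successor chosen by the
rule if $q$ is existential, and all successors if $q$ is universal. Thus the
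derivations of the code correspond to the trees witnessing that the
configuration is accepting. Since a pair $a_0<a_1$ exists, $G$ is derivable if
and only if the machine accepts.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Define sets of facts over $[n]$ by $F_0=\emptyset$ and
\[
F_{t+1}=\left\{\varphi\ \middle|\ \parbox{7.6cm}{$\varphi$ is similar to the
conclusion of an instance over $[n]$ whose premises all lie in $F_t$}\right\}.
\]
The step is monotone, so $F_0\subseteq F_1\subseteq\cdots$. Let $F$ be the
union. A fact over $[n]$ that is similar to a member of $F_t$ is itself in
$F_t$.

\begin{lem}\label{lem:main}
For every linear order $A$ and every $t\ge0$:
\begin{enumerate}
\item each fact with a derivation of height at most $t$ over $A$ is similar to
a member of $F_t$;
\item each member of $F_t$ has a derivation of height at most $t$ over $\Q$.
\end{enumerate}
\end{lem}

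\begin{proof}
Both statements are vacuous for $t=0$. We pass from $t$ to $t+1$.

(1) The instance at the root of the derivation uses at most $n$ elements. Map
them increasingly into $[n]$. This gives an instance over $[n]$ whose premises
and conclusion are similar to the original ones. By induction its premises are
similar to members of $F_t$, so they lie in $F_t$. Hence its conclusion lies
in $F_{t+1}$.

(2) Let $R(\bar b)\in F_{t+1}$ be similar to the conclusion $R(\bar a)$ of an
instance with premises in $F_t$. This is also an instance over $\Q$, so by
induction $R(\bar a)$ has a derivation of height at most $t+1$ over $\Q$.
Extend $a_i\mapsto b_i$ to a piecewise linear increasing map $\Q\to\Q$ and
apply Lemma~\ref{lem:copy}.
\end{proof}

\begin{thm}[Grohe and Schwandtner]\label{thm:main}
Over every linear order $A$ with at least two elements, the datalog
nonemptiness problem is EXPTIME-complete.
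\end{thm}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. If $A$ is finite, there are at most $n|A|^n$
facts and at most as many instances, so direct evaluation takes time
$2^{O(n)}$.

Let $A$ be infinite. We claim that $P^A_\infty\neq\emptyset$ if and only if
$F$ contains a fact $P(\bar b)$. The forward direction is
Lemma~\ref{lem:main}(1). Conversely, $P(\bar b)\in F$ has a derivation over
$\Q$ by Lemma~\ref{lem:main}(2). Its finitely many elements can be mapped
increasingly into the infinite order $A$, and Lemma~\ref{lem:copy} gives
$P^A_\infty\ne\emptyset$.

Over $[n]$ there are at most $n^{n+1}$ facts and at most $n^{n+1}$ instances.
So the sequence $(F_t)$ is constant from $t=n^{n+1}$ on, and $F$ can be
computed in time $2^{O(n\log n)}$.
\end{proof}

\section{Boundedness}\label{sec:bounded}

In \cite{GS} one rule is applied per stage, in all possible ways. The
\emph{closure ordinal} $\cl(\Pi,A)$ is the least number of stages in which all
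derivable facts can be obtained. If every derivable fact has a derivation of
height at most $h$, then $h$ passes through the rules suffice, so
$\cl(\Pi,A)\le nh$. If some derivable fact has no such derivation, then
$\cl(\Pi,A)>h$.

To control the height for a particular fact, we must keep its arguments fixed.
Let $C$ be a finite subset of $A$. It cuts $A\setminus C$ into at most $|C|+1$
nonempty intervals, its \emph{gaps}. Replace each gap by a copy of $\Q$ to
obtain an order $A_\Q$. Let $A_n\subseteq A_\Q$ consist of $C$ and the elements
$1,\dots,n$ of each copy. Call $R(\bar a)$ and $R(\bar b)$ \emph{$C$-similar}
if $\bar a\bar c$ and $\bar b\bar c$ are similar, where $\bar c$ lists $C$.
Define $F^C_t$ like $F_t$, using $A_n$ and $C$-similarity in place of $[n]$
and similarity.

\begin{lem}\label{lem:param}
Suppose that there are at most $h$ facts over $A_n$ and that every gap of $C$
has at least $n^{h+1}$ elements. For a fact $\varphi$ with all arguments in
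$C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi$ is derivable over $A$;
\item[(b)] $\varphi\in F^C_h$;
\item[(c)] $\varphi$ has a derivation of height at most $h$ over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The proof of Lemma~\ref{lem:main} chooses two increasing maps. Here we choose
them separately in each gap and let them fix $C$. The first sends up to $n$
given elements of $A$ into $A_n$. The second maps $A_\Q$ to itself and sends a
given tuple to a given $C$-similar one. With these choices the two inductions
prove Lemma~\ref{lem:main} for $F_t^C$, $A_\Q$ and $C$-similarity.

The sequence $(F^C_t)$ is constant from $t=h$ on, and $\varphi$ is $C$-similar
only to itself. So (a) implies (b). If (b) holds, then $\varphi$ has a
derivation of height at most $h$ over $A_\Q$. It has fewer than $n^h$ nodes and
thus uses fewer than $n^{h+1}$ elements. Every gap has room for that many, so
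an increasing map fixing $C$ sends them into $A$. Lemma~\ref{lem:copy} gives
(c), which implies (a).
\end{proof}

Put $s_0=n$ and $s_{j+1}=n^{1+s_j^{4n}}$. The number $s_{n+2}$ is bounded by a
tower of twos of height $O(n)$.

\begin{thm}\label{thm:bounded}
For every program $\Pi$ of length $n$ and every linear order $A$, we have
$\cl(\Pi,A)\le s_{n+2}$.
\end{thm}

\begin{proof}
Let $R(\bar a)$ be derivable. The set of entries of $\bar a$ has at most $n+1$
gaps. So among the $n+2$ disjoint ranges $(s_j,s_{j+1}]$ with $0\le j\le n+1$,
there is one that contains the size of no gap. Fix such a $j$, and let $C$
consist of the entries of $\bar a$ and all elements of gaps of size at most
$s_j$. The gaps of $C$ are the remaining gaps, and each has more than $s_{j+1}$
elements.

Since $s_j\ge n\ge 2$, we have $|A_n|\le n+(n+1)s_j\le s_j^3$. Hence there are
at most $h=s_j^{4n}$ facts over $A_n$. As $n^{h+1}=s_{j+1}$,
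Lemma~\ref{lem:param} gives a derivation of $R(\bar a)$ of height at most
$h\le s_{n+1}^{4n}$. Therefore $\cl(\Pi,A)\le n\,s_{n+1}^{4n}\le s_{n+2}$.
\end{proof}

A tower cannot be avoided. Let $t_0=1$ and $t_{j+1}=2^{t_j}$.

\begin{prop}\label{prop:tower}
There are programs $\Pi_k$ of length polynomial in $k$ with
$\cl(\Pi_k,\N)>t_k$.
\end{prop}

\begin{proof}
In the following rules $0\le j<k$, and every IDB atom has the further
arguments $z,y_0,\dots,y_k$, which are not displayed.
\begin{align*}
S_0(z,y_0)&\rd z<y_0\\
E_j(z,u,v,u,v)&\rd u<v\\
E_j(i',u,v,x,x')&\rd S_j(i,i'),\ E_j(i,u,w,x,x'),\ E_j(i,w,v,r,r')\\
E_j(i',u,v,x,x')&\rd S_j(i,i'),\ E_j(i,u,w,r,r'),\ E_j(i,w,v,x,x')\\
S_{j+1}(x,x')&\rd E_j(y_j,z,y_{j+1},x,x')\\
T(z)&\rd z<y_0\\
T(x')&\rd T(x),\ S_k(x,x')
\end{align*}
The hidden arguments have the same values throughout a derivation. We consider
the values $0,t_0,\dots,t_k$, and claim that $S_j$ is then
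$\{(i,i+1)\mid 0\le i<t_j\}$.

This is clear for $j=0$. Assume it for $j$. By induction on $i\le t_j$, the
fact $E_j(i,u,v,x,x')$ is derivable exactly when $(x,x')$ is a step of some
increasing chain with $2^i$ steps from $u$ to $v$. The only such chain with
$2^{t_j}=t_{j+1}$ steps from $0$ to $t_{j+1}$ is $0,1,\dots,t_{j+1}$. This
proves the claim for $j+1$.

So $T(t_k)$ is derivable, and each of its derivations has a branch through
$T(t_k),T(t_k-1),\dots,T(0)$.
\end{proof}

\section{Linear orders with constants}

Now programs may mention finitely many fixed elements $c_1,\dots,c_r$ of $A$.
In \cite[Section~8]{GS} nonemptiness is shown to be decidable in this setting,
with an exponential bound for dense orders. We recall the general exponential
bound being stated in Schwandtner's thesis \cite{Sch}, which we could not
consult, and we claim no priority for it.

\begin{thm}
For every linear order $A$ with at least two elements and all
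$c_1,\dots,c_r\in A$, the nonemptiness problem over $(A,<,c_1,\dots,c_r)$ is
EXPTIME-complete.
\end{thm}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. For the upper bound, add a rule
$G\leftarrow P(\bar x)$ with $G$ new. As in \cite{GS}, replace each $c_i$ by a
new variable $z_i$ and append $z_1,\dots,z_r$ to every IDB atom. These
arguments are constant throughout a derivation. So $P$ is nonempty in the old
program if and only if $G(c_1,\dots,c_r)$ is derivable in the new one, whose
length we call $n$.

Let $C$ consist of the constants and all elements of their finite gaps. This
finite set does not depend on the program, and all its gaps are infinite. The
order $A_n$ has $O(n)$ elements and can be built from $n$ and a fixed finite
amount of information about $A$. By Lemma~\ref{lem:param} it suffices to test
whether $G(c_1,\dots,c_r)\in F^C_h$, where $h$ is the number of facts over
$A_n$. This takes time $2^{O(n\log n)}$.
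\end{proof}

\section{Concluding remarks}

All infinite linear orders have the same nonemptiness problem, and one
computation on $n$ points solves it. Distances matter only when particular
elements must stay in place, and even then it is enough to tell small gaps
from large ones. For programs of length $n$, the largest closure ordinal lies
between towers of heights $n^{\Omega(1)}$ and $O(n)$. We have not determined
the exact height.

\begin{thebibliography}{10}

\bibitem{CKS}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation. \emph{J. ACM}, 28(1):114--133, 1981.

\bibitem{DEGV}
E.~Dantsin, T.~Eiter, G.~Gottlob, and A.~Voronkov.
Complexity and expressive power of logic programming.
\emph{ACM Comput. Surv.}, 33(3):374--425, 2001.

\bibitem{GS}
M.~Grohe and G.~Schwandtner.
The complexity of datalog on linear orders.
\emph{Log. Methods Comput. Sci.}, 5(1:4):1--21, 2009. arXiv:0902.1179.

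\bibitem{KKR}
P.~C. Kanellakis, G.~M. Kuper, and P.~Z. Revesz.
Constraint query languages.
\emph{J. Comput. Syst. Sci.}, 51(1):26--52, 1995.

\bibitem{LMSS}
A.~Y. Levy, I.~S. Mumick, Y.~Sagiv, and O.~Shmueli.
Equivalence, query-reachability, and satisfiability in datalog extensions.
In \emph{Proc. 12th PODS}, 1993.

\bibitem{Rac}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoret. Comput. Sci.}, 6:223--231, 1978.

\bibitem{Rev}
P.~Z. Revesz.
A closed-form evaluation for datalog queries with integer (gap)-order
constraints. \emph{Theoret. Comput. Sci.}, 116:117--149, 1993.

\bibitem{Sch}
G.~Schwandtner.
\emph{Datalog on Infinite Structures}.
PhD thesis, Humboldt-Universit\"at zu Berlin, 2008.

\bibitem{Sha}
E.~Y. Shapiro.
Alternation and the computational complexity of logic programs.
\emph{J. Logic Programming}, 1(1):19--33, 1984.

\bibitem{Var}
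M.~Y. Vardi.
The complexity of relational query languages.
In \emph{Proc. 14th STOC}, pages 137--146, 1982.

\end{thebibliography}

\end{document}
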